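\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cok}{Cok}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\si{\sigma}
\def\Om{\Omega}
\def\e{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Qs}[Thm]{Question}
\newtheorem{Pb}[Thm]{Problem}
\numberwithin{equation}{section}

\subjclass{16E05, 16D50, 16G60, 16G70, 16W50}
\keywords{periodic algebra, periodic module, periodicity conjecture, tame symmetric algebra, gradable module}

\begin{document}
\title{Periodic modules and periodic algebras}
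\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodicity conjecture predicted that a finite dimensional algebra is periodic as a bimodule as soon as its simple modules are periodic. It was recently disproved by Enomoto. We study two weaker forms of it, over an algebraically closed field.

First, we prove that an algebra in positive characteristic is periodic if and only if all its indecomposable non-projective modules are periodic. Secondly, we prove the periodicity conjecture for all tame symmetric algebras in positive characteristic. More precisely, a tame algebra with periodic simple modules is periodic exactly when its Nakayama automorphism has finite outer order.

In characteristic zero, we prove both results for algebras which can be graded by a group so that no non-zero oriented cycle has trivial degree. For the other algebras in characteristic zero, we obtain periodicity only up to a unipotent automorphism.
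\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Periodicity of projective resolutions is a basic phenomenon in representation theory. It occurs for blocks with cyclic or quaternion defect groups, for preprojective algebras of Dynkin type, and for trivial extensions of fractionally Calabi-Yau algebras (e.g.\ \cite{ES1,CDIM}). A module $M$ over a finite dimensional algebra $A$ is \emph{periodic} if $\Om^nM\simeq M$ for some $n\ge1$, and $A$ is \emph{periodic} if it is periodic as a module over its enveloping algebra $A^e$. There are three natural conditions on $A$.
\begin{itemize}
\item[(A)] The algebra $A$ is periodic.
\item[(M)] Every indecomposable non-projective $A$-module is periodic.
\item[(S)] Every simple $A$-module is periodic.
\end{itemize}
We have (A)$\Rightarrow$(M)$\Rightarrow$(S). The \emph{periodicity conjecture} of Erdmann and Skowro\'nski \cite{ES1,ES2} asserted that (S) implies (A). Among the known results are the following.
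\begin{itemize}
\item[(I)] \cite{GSS} The condition (S) holds if and only if $A$ is \emph{twisted periodic}, that is, $\Om^n_{A^e}A\simeq A_\si$ for some $n\ge1$ and some automorphism $\si$ of $A$.
\item[(II)] The conjecture holds for representation-finite algebras \cite{Du}, for algebras of polynomial growth \cite{BES}, and for blocks of group algebras \cite{ES2}. It also holds for algebras of generalized quaternion type whose quiver is $2$-regular with at least three vertices \cite{ES3}. These results rest on classifications of the algebras in question.
\item[(III)] \cite{En} The conjecture is false in general. The counter-example is weakly symmetric, see \cite{BHS}.
\end{itemize}
In view of (III), one would like to know which parts of the conjecture survive. This paper deals with the following two.

\begin{Pb}\label{problem}
\begin{enumerate}
\item Does (M) imply (A)?
\item Does (S) imply (A) for tame symmetric algebras?
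\end{enumerate}
\end{Pb}

We answer both questions affirmatively over every algebraically closed field of positive characteristic. Over $\overline{\mathbb F}_p$ this is clear from (I), since all automorphisms have finite order, but that argument fails over any larger field. In characteristic zero our answer is affirmative for a large class of algebras, but it is not complete.

\subsection{Algebras all of whose modules are periodic}
The class which we can treat in characteristic zero is defined as follows. Let $e_1,\ldots,e_r$ be a complete set of primitive orthogonal idempotents of $A$.

\begin{Def}\label{separating}
A grading $A=\bigoplus_{g\in G}A_g$ by a group $G$ is \emph{separating} if the radical of $A$ is homogeneous, and $e_i\in A_1$ and $e_iA_1e_i=ke_i$ hold for each $i$. Here $1$ is the identity element of $G$.
\end{Def}

The group $G$ need not be abelian. For example, a non-negative $\Z$-grading with semisimple degree zero part is separating. So is the grading attached to a Galois covering whose quiver has no oriented cycles. Our first main result is the following.

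\begin{Thm}[=Theorem \ref{main}]\label{main: intro}
Let $A$ be an algebra all of whose indecomposable non-projective modules are periodic.
\begin{enumerate}
\item We have $\Om_{A^e}^nA\simeq A_u$ for some $n\ge1$ and some unipotent automorphism $u$ of $A$.
\item If $k$ has positive characteristic or $A$ has a separating grading, then $A$ is periodic.
\end{enumerate}
\end{Thm}

There is no restriction on the representation type. The same method gives an analogous result for the Nakayama functor $\nu$.

\begin{Thm}[=Theorem \ref{Nakayama}]\label{Nakayama: intro}
Let $A$ be a self-injective algebra, and assume that $k$ has positive characteristic or $A$ has a separating grading. Then the Nakayama automorphism has finite order in $\Out A$ if and only if every $A$-module has a finite $\nu$-orbit.
\end{Thm}

Let us explain the proof of Theorem \ref{main: intro}. Under (M), the semisimple part of the twist $\si$ yields $\Z$-gradings of $A$ for which every module is gradable, and we have to show that they are trivial. Gradability alone does not force this, as $k[x]/(x^2)$ shows. We first observe that the simple modules are $\Om$-periodic as graded modules (Proposition \ref{degree zero}). We then give two constructions of non-gradable modules. One starts from a tube, and shows that the simple modules are also $\tau$-periodic as graded modules if $A$ is representation-infinite (Theorem \ref{tube}). Hence they are $\nu$-periodic as graded modules. The other starts from a zigzag of projective modules, and shows that the grading is then trivial (Theorem \ref{zigzag}).

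Several ingredients go back to earlier work. For the use of tori of automorphisms as gradings, see \cite{Ro}. Our non-gradable modules are modules of the second kind in the covering theory of Dowbor and Skowro\'nski \cite{DS}, and our zigzags are a variant of those in \cite{BGRS}. That a twist of infinite order can move a family of modules, and so destroy periodicity, is the mechanism behind Schulz's example \cite{Sc}.

\subsection{Tame algebras}
Combining the two theorems with a theorem of Crawley-Boevey \cite{CB}, we identify the obstruction to the periodicity conjecture for tame algebras. No classification of representation-infinite algebras is used.

\begin{Thm}[$\subset$Theorem \ref{tame}]
Let $A$ be a tame algebra whose simple modules are periodic, and assume that $k$ has positive characteristic or $A$ has a separating grading. Then $A$ is periodic if and only if its Nakayama automorphism has finite order in $\Out A$.
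\end{Thm}

\begin{Cor}[=Corollary \ref{symmetric}]
In positive characteristic, the periodicity conjecture holds for tame symmetric algebras. In particular, every algebra of generalized quaternion type in positive characteristic is periodic.
\end{Cor}

We also give an application to fractionally Calabi-Yau algebras (Corollary \ref{CY}). The cases which we do not settle are stated in Question \ref{open}.

\subsection*{Conventions}
We fix an algebraically closed field $k$, and write $D=\Hom_k(-,k)$. The letter $A$ always denotes a basic connected finite dimensional $k$-algebra different from $k$, with radical $J$ and a fixed complete set $e_1,\ldots,e_r$ of primitive orthogonal idempotents. Modules are finite dimensional right modules. Tame algebras include representation-finite ones.

For $\si\in\Aut A$ and a module $M$, we write $M_\si$ for $M$ with the action $m*a=m\si(a)$. Thus $A_\si$ is a bimodule, $M\otimes_AA_\si=M_\si$, and $A_\si\simeq A$ as bimodules if and only if $\si$ is inner. We say that $\si$ \emph{fixes} $M$ if $M_\si\simeq M$.

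For a $\Z$-graded module $M$, we put $M(d)_i=M_{i+d}$ and $h(M)=\sum_i(\dim M_i)z^i$. The space of morphisms of degree zero is denoted by $\Hom^\Z_A$.

\section{Preliminaries on twisted periodic algebras, automorphisms and gradings}

\subsection{Twisted periodic algebras}
We will use the following two known results.

\begin{Thm}[{\cite[Theorem 1.4, Lemma 1.5]{GSS}}]\label{GSS}
If all simple $A$-modules are periodic, then $A$ is self-injective, and $\Om^n_{A^e}A\simeq A_\si$ for some $n\ge1$ and $\si\in\Aut A$.
\end{Thm}

\begin{Thm}[\cite{Du}]\label{Dugas}
If $A$ is self-injective and representation-finite, then $A$ is periodic.
\end{Thm}

In the setting of Theorem \ref{GSS}, we have an exact sequence of bimodules
\begin{equation}\label{resolution}
0\to A_\si\to P_{n-1}\to\cdots\to P_0\to A\to0
\end{equation}
with each $P_i$ projective. It splits as a sequence of left modules, so
\begin{equation}\label{Omega}
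\Om^nM\simeq M_\si\ \mbox{ for each module $M$ without non-zero projective summands.}
\end{equation}
In particular, (A) implies (M). Also $\Om_{A^e}^{mn}A\simeq A_{\si^m}$ for each $m\ge1$, so we may always replace $(n,\si)$ by $(mn,\si^m)$.

Under (M), an indecomposable non-projective injective module would be a syzygy, and hence a summand of a projective module. Thus $A$ is self-injective. It then has no simple projective module, so (M) implies (S).

If $A$ is self-injective, then the Nakayama functor $\nu=-\otimes_ADA$ is an exact autoequivalence. It commutes with $\Om$, and the Auslander-Reiten translation satisfies $\tau\simeq\nu\Om^2$. A \emph{Nakayama automorphism} is an automorphism $\mu$ with $DA\simeq A_\mu$ as bimodules.

\subsection{Automorphisms and gradings}
Let $\Aut_eA$ be the closed subgroup of $\Aut A$ consisting of the automorphisms which fix each $e_i$. Every automorphism of $A$ permutes the $e_i$ after composition with a suitable inner automorphism, and then has a power in $\Aut_eA$.

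For $\si\in\Aut_eA$, let $H(\si)$ be the Zariski closure of the group generated by $\si$. It is commutative, and $H(\si^m)$ has finite index in it for each $m\ge1$. If $m$ is the number of components of $H(\si)$, then $H(\si^m)$ is the identity component. When $H(\si)$ is connected, we have
\begin{equation}\label{Jordan}
H(\si)=T(\si)\times U(\si)
\end{equation}
for a torus $T(\si)$ and a unipotent group $U(\si)$, see \cite[4.7]{Bo}.

By a \emph{$\Z$-grading} of $A$ we mean one in which the $e_i$ have degree zero. These correspond bijectively to the cocharacters $\gamma\colon\Gm\to\Aut_eA$, where $\gamma(t)$ acts on $A_i$ by $t^i$. We call a $\Z$-grading \emph{trivial} if there are integers $d_i$ such that $e_iAe_j\subset A_{d_i-d_j}$ for all $i,j$. In this case each $\gamma(t)$ is inner.

We recall some facts from \cite{GG1,GG2}. A graded module is indecomposable if and only if its underlying module is, and the grading of an indecomposable module is unique up to isomorphism and degree shift. Minimal projective resolutions of graded modules can be chosen graded. The almost split sequence starting at an indecomposable non-injective graded module can be chosen graded, and is then almost split in the category of graded modules. For self-injective $A$, the relation $\tau\simeq\nu\Om^2$ holds in the graded stable category.

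\begin{Lem}\label{fix}
Let $\si\in\Aut_eA$ be such that $H(\si)$ is connected, and let $M$ be a module fixed by some positive power of $\si$.
\begin{enumerate}
\item Each element of $H(\si)$ fixes $M$.
\item $M$ is gradable for the $\Z$-grading given by any cocharacter $\gamma$ of $T(\si)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The stabilizer of $M$ in $H(\si)$ is the image of the algebraic group
\[\{(h,f)\in H(\si)\times\GL(M)\mid f(xa)=f(x)h(a)\ \mbox{ for all }x\in M,\ a\in A\}\]
under the first projection, so it is a closed subgroup. It contains $H(\si^m)$ for some $m\ge1$, and thus has finite index. Since $H(\si)$ is connected, it is the whole group.

(2) By (1), the algebraic group
\[\{(t,f)\in\Gm\times\GL(M)\mid f(xa)=f(x)\gamma(t)(a)\ \mbox{ for all }x\in M,\ a\in A\}\]
maps onto $\Gm$, and hence so does a maximal torus of it \cite[11.14]{Bo}. Thus it has a cocharacter of the form $t\mapsto(t^m,f_t)$ with $m>0$. The weight spaces $M^{(j)}$ of $f_t$ satisfy $M^{(j)}A_i\subset M^{(j+mi)}$. Placing $M^{(j)}$ in degree $\lfloor j/m\rfloor$ gives a grading of $M$.
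\end{proof}

\section{Constructions of non-gradable modules}

In this section, $A$ is a self-injective algebra with a $\Z$-grading, and $\gamma$ is the corresponding cocharacter. The grading may have both positive and negative degrees.

\subsection{Non-gradable modules via zigzags}
The aim of this subsection is to prove the following.

\begin{Thm}\label{zigzag}
Assume that each indecomposable graded projective module has a finite $\nu$-orbit in the category of graded modules. If every $A$-module is gradable, then the grading is trivial.
\end{Thm}

We use the following configurations of projective modules.

\begin{Def}
A \emph{periodic zigzag} of \emph{length} $2l\ge4$ and \emph{degree} $d$ is a diagram
\[\cdots\xleftarrow{f_{-1}}X_0\xrightarrow{f_0}X_1\xleftarrow{f_1}X_2\xrightarrow{f_2}X_3\xleftarrow{f_3}\cdots\]
of indecomposable graded projective modules and non-zero morphisms of degree zero such that, for all $j\in\Z$,
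\[X_{j+2l}=X_j(d),\qquad f_{j+2l}=f_j(d),\qquad\Hom_A^\Z(X_j,X_{j\pm2})=0.\]
\end{Def}

Theorem \ref{zigzag} is a consequence of the next two results.

\begin{Lem}\label{existence}
Assume that each indecomposable graded projective module has a finite $\nu$-orbit. If the grading is not trivial, then there is a periodic zigzag of non-zero degree.
\end{Lem}

\begin{proof}
The indecomposable graded projective modules are the $e_iA(d)$, and we have
\[\Hom^\Z_A(e_jA(d'),e_iA(d))=e_iA_{d-d'}e_j.\]
Join two of them by an edge if there is a non-zero morphism of degree zero between them. Since $A$ is connected, each component of this graph contains a shift of every $e_iA$. If a component contains exactly one shift $e_iA(d_i)$ for each $i$, then $e_iAe_j\subset A_{d_i-d_j}$ for all $i,j$, contrary to our assumption. So there is a walk from some $P$ to $P(d)$ with $d\neq0$. By concatenating its shifts, we can make $|d|$ arbitrarily large.

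We call two $\nu$-orbits $O$ and $O'$, possibly equal, \emph{adjacent} if there is a non-zero morphism of degree zero from a member of one to a member of the other. Since $\Hom_A^\Z(P,Q)\simeq D\Hom_A^\Z(Q,\nu P)$ and $\nu$ is an equivalence, we have the following.
\begin{itemize}
\item[$(*)$] If $O$ and $O'$ are adjacent, then each member of $O$ has a non-zero morphism of degree zero to some member of $O'$, and also one from some member of $O'$.
\end{itemize}

There are only finitely many orbits up to degree shift, and each is finite and adjacent to finitely many orbits. So there is $N>0$ such that no walk of length at most $2$ joins an orbit $O$ to $O(d)$ with $|d|\ge N$. Among all walks $O_0,O_1,\ldots,O_m$ of adjacent orbits such that $O_m=O_0(d)$ for some $|d|\ge N$, choose one with $m$ minimal. Then $m\ge3$. Define $O_j$ for all $j\in\Z$ by $O_{j+m}=O_j(d)$. If $O_j$ and $O_{j+2}$ were adjacent, then $O_j,O_{j+2},\ldots,O_{j+m}$ would be a shorter walk of the same kind. Thus they are never adjacent.

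By $(*)$, we can choose $X_j\in O_j$ successively for $j\ge0$, together with non-zero morphisms $X_0\to X_1\leftarrow X_2\to\cdots$. All $X_{2ms}(-2sd)$ with $s\ge0$ lie in the finite set $O_0$. Therefore $X_{2ms'}=X_{2ms}(2(s'-s)d)$ for some $s<s'$. Repeating the segment from $X_{2ms}$ to $X_{2ms'}$ periodically, we obtain the desired zigzag.
\end{proof}

\begin{Prop}\label{band}
If there is a periodic zigzag of degree $d\neq0$, then $A$ has a non-gradable module.
\end{Prop}

\begin{proof}
Let $2l$ be the length. As an ungraded module, $X_j$ depends only on the class of $j$ in $\Z/2l\Z$. Put
\[Q=X_0\oplus X_2\oplus\cdots\oplus X_{2l-2},\qquad P=X_1\oplus X_3\oplus\cdots\oplus X_{2l-1}.\]
For $c\in k^\times$, let $a_c\colon Q\to P$ be the morphism whose non-zero entries are $cf_0,f_1,\ldots,f_{2l-1}$. We claim that $M=\Cok a_1$ is not gradable.

Write $X_j=e_{i_j}A(d_j)$. Then $f_j$ is left multiplication by a homogeneous element of degree $(-1)^j(d_{j+1}-d_j)$, and $M_{\gamma(t)^{-1}}$ is presented by the matrix obtained by applying $\gamma(t)$ to these elements. Rescaling the summands of $P$ and $Q$ multiplies the $f_j$ by arbitrary non-zero scalars $c_j$ subject to $\prod_jc_j^{(-1)^j}=1$. Since $\sum_{j=0}^{2l-1}(d_{j+1}-d_j)=d$, we obtain
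\[M_{\gamma(t)^{-1}}\simeq\Cok a_{t^d}.\]

Suppose that $M$ is gradable. Then each $\gamma(t)$ fixes $M$, so $\Cok a_c\simeq M$ for all $c\in k^\times$. A morphism between projective modules is the direct sum of a minimal presentation of its cokernel, an isomorphism, and a morphism with target zero. Hence $a_c\simeq a_1$ as morphisms, by the Krull-Schmidt theorem. It follows that the dimension of
\[V_c=\{(u,v)\in\End_A(P)\times\End_A(Q)\mid ua_c=a_1v\}\]
does not depend on $c$. As the kernels of a polynomial family of linear maps of constant rank, the $V_c$ form a vector bundle over $k^\times$.

For a pair $(u,v)$ and $j\in\Z$, let $w_j\in\Hom^\Z_A(X_j,X_j)$ be the degree zero component of the diagonal entry of $u$ or $v$ at $X_j$. Let $x_j\in k$ be its residue modulo the radical. Then $x_j$ is a linear function of $(u,v)$, and $x_{j+2l}=x_j$. Since $x_1$ does not vanish at $(1,1)\in V_1$, there are $c\neq1$ and $(u,v)\in V_c$ with $x_1\neq0$.

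Let $j$ be even and $i=j\pm1$, and put $i'=2j-i$ and $j'=2i-j$. The $(i,j)$-entry of $ua_c=a_1v$ is the equality
\[u_{ii}(a_c)_{ij}+u_{ii'}(a_c)_{i'j}=(a_1)_{ij}v_{jj}+(a_1)_{ij'}v_{j'j}\]
of morphisms $X_j\to X_i$. We have $\Hom_A^\Z(X_{i'},X_i)=0=\Hom_A^\Z(X_j,X_{j'})$, so its degree zero component is
\[w_i(a_c)_{ij}=(a_1)_{ij}w_j.\]
Left multiplication by $w_i$ and right multiplication by $w_j$ are commuting operators on $\Hom^\Z_A(X_j,X_i)$, whose only eigenvalues are $x_i$ and $x_j$ respectively. As $(a_1)_{ij}\ne0$, we deduce
\[cx_1=x_0,\qquad x_1=x_2=\cdots=x_{2l}=x_0.\]
Thus $(c-1)x_1=0$, a contradiction.
\end{proof}

\subsection{Non-gradable modules via tubes}
Our second construction applies when $\tau$ shifts the degrees along a tube.

\begin{Thm}\label{tube}
Assume that $A$ is representation-infinite and that every $A$-module is gradable. If an indecomposable non-projective graded module $M$ is $\tau$-periodic as an ungraded module, then it is $\tau$-periodic as a graded module.
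\end{Thm}

We first fix some notation. By Auslander's theorem \cite[VI.1.4]{ARS}, the dimensions of the modules in each component of the Auslander-Reiten quiver of $A$ are unbounded. So the stable component of $M$ is infinite. It contains a $\tau$-periodic module, and is therefore a tube $\Z A_\infty/\langle\tau^N\rangle$ by \cite{HPR}.

Choose a graded module $M_1$ at the mouth of this tube, and put $M_0=0$. We define graded modules $M_\ell$ of quasi-length $\ell$ inductively by the graded almost split sequences
\[0\to M_\ell\to M_{\ell+1}\oplus\tau^{-1}M_{\ell-1}\oplus(\mbox{projective})\to\tau^{-1}M_\ell\to0.\]
Here $\tau^{-1}M_{\ell-1}$ occurs without degree shift, because the preceding sequence contains an irreducible morphism $M_\ell\to\tau^{-1}M_{\ell-1}$ of degree zero. There is $d\in\Z$ with $\tau^{-N}M_1\simeq M_1(-d)$. Comparing middle terms, we get by induction
\begin{equation}\label{shift}
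\tau^{-N}M_\ell\simeq M_\ell(-d)\ \mbox{ for all }\ell\ge1.
\end{equation}
Since $M$ is a degree shift of some $\tau^{-j}M_\ell$, it suffices to prove $d=0$. Reversing the grading if necessary, we may assume $d\ge0$. If $d>0$, then the modules high up in the tube are periodic in a long range of degrees, in the following sense.

\begin{Lem}\label{long}
Assume $d>0$. There are constants $b,c>0$ such that the modules $X=M_{(m+1)N}$ have the following properties for all sufficiently large $m$.
\begin{enumerate}
\item $\dim X_i\le b$ for all $i$, and $X_i=0$ unless $-c\le i\le md+c$.
\item There is an $A$-linear endomorphism $x$ of $X$ of degree $-d$ such that $x\colon X_i\to X_{i-d}$ is bijective for $c<i<md-c$.
\item $\dim X$ tends to infinity with $m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Only finitely many almost split sequences have a non-zero projective summand in the middle term. Take $\ell_0\ge2$ such that none of them starts at a module of quasi-length at least $\ell_0$ in our tube. Then $h_{j,\ell}=h(\tau^{-j}M_\ell)$ satisfies
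\[h_{j,\ell}+h_{j+1,\ell}=h_{j,\ell+1}+h_{j+1,\ell-1}\ \mbox{ for all }j\in\Z,\ \ell\ge\ell_0.\]
Hence there are Laurent polynomials $p_j$ and $q_s$ such that, for all $\ell\ge\ell_0$,
\[h_{j,\ell+1}-h_{j+1,\ell}=p_j,\qquad h_{j,\ell+1}-h_{j,\ell}=q_{j+\ell}.\]
By \eqref{shift}, we have $q_{s+N}=z^dq_s$.

(1) We have $h(X)=h(M_{\ell_0})+\sum_{s=\ell_0}^{(m+1)N-1}q_s$. The $q_s$ are translates of finitely many Laurent polynomials, and the exponents of $q_s$ stay within a bounded distance of $\lfloor s/N\rfloor d$. Since $d>0$, the assertion follows.

(2) Let $x$ be the composite of irreducible morphisms of degree zero
\[X\to\tau^{-1}M_{(m+1)N-1}\to\cdots\to\tau^{-N}M_{mN}\to\tau^{-N}M_{mN+1}\to\cdots\to\tau^{-N}X\simeq X(-d).\]
Each of them is injective or surjective, so it is bijective in every degree in which its source and target have the same dimension. Up to sign, the differences of the Hilbert series along this chain are $p_0,\ldots,p_{N-1}$ and $z^{md}q_N,\ldots,z^{md}q_{2N-1}$. It remains to enlarge $c$ so that the exponents of $p_0,\ldots,p_{N-1},q_N,\ldots,q_{2N-1}$ lie in $[-c,c]$.

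(3) For all $j$ and $\ell\ge\ell_0$, the difference $\dim\tau^{-j}M_{\ell+N}-\dim\tau^{-j}M_\ell$ equals $\sum_{s=0}^{N-1}q_s(1)$. This number is positive, since the dimensions in the tube are unbounded.
\end{proof}

We now roll up the periodic part of $X$ into a module of bounded dimension.

\begin{proof}[Proof of Theorem \ref{tube}]
Suppose that $d>0$, and let $X$, $x$, $b$, $c$ be as in Lemma \ref{long}. Choose $w\ge1$ such that $A_i=0$ for $|i|>w$, and put
\[W=wbd,\qquad I=\{i\in\Z\mid c<i<md-c\}.\]
By Lemma \ref{long}(1)(3), for large $m$ we have $\dim X>b(2W+1)$, and there is $i_0$ such that $X_{i_0}\ne0$ and $I$ contains all integers within distance $W+2w+d$ of $i_0$.

For $\bar\imath\in\Z/d\Z$, identify the spaces $X_i$ with $i\in I$ in the class $\bar\imath$ by means of $x$, and call the result $Y_{\bar\imath}$. Let $Y=\bigoplus_{\bar\imath}Y_{\bar\imath}$. A non-zero element $a\in A_s$ acts as a map $Y_{\bar\imath}\to Y_{\overline{\imath+s}}$ through any representative $i$ with $i,i+s\in I$. This does not depend on $i$, since $x$ is $A$-linear and $I$ is an interval. The action is associative, as one sees by taking a representative within distance $d$ of $i_0$. Thus $Y$ is a $\Z/d\Z$-graded $A$-module with $\dim Y\le bd$.

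By assumption, $Y$ has a $\Z$-grading $Y=\bigoplus_jY^j$, possibly unrelated to the $\Z/d\Z$-grading. Consecutive non-zero degrees of an indecomposable graded module differ by at most $w$. So after shifting the indecomposable summands, we may assume that $Y^j=0$ unless $0\le j\le W$.

For $i\in\Z$, let $\pi_i\colon Y\to Y$ be the projection onto the sum of the $Y^j$ with $i_0-W\le i-j\le i_0$. Then
\[\pi_{i+s}(ya)=\pi_i(y)a\ \mbox{ for }a\in A_s,\qquad\pi_{i_0}=1,\qquad\pi_i=0\ \mbox{ for }|i-i_0|>W.\]
Define a linear map $\e\colon X\to X$ to be zero on $X_i$ for $i\notin I$, and to be the composite
\[X_i=Y_{\bar\imath}\hookrightarrow Y\xrightarrow{\pi_i}Y\twoheadrightarrow Y_{\bar\imath}=X_i\]
for $i\in I$. We claim that $\e(ya)=\e(y)a$ for $y\in X_i$ and $0\ne a\in A_s$. If $i,i+s\in I$, this follows from the first property of $\pi_i$. Otherwise, both $i$ and $i+s$ have distance greater than $W$ from $i_0$, and both sides vanish.

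Thus $\e$ is an endomorphism of the $A$-module $X$. It is the identity on $X_{i_0}\neq0$, so it is not nilpotent. Its rank is at most $b(2W+1)<\dim X$, so it is not invertible. This contradicts the indecomposability of $X$.
\end{proof}

\section{Automorphisms fixing all modules}

\subsection{Unipotent automorphisms}
The following is the only step of the proofs which involves the characteristic or a separating grading. For a $G$-graded algebra $A$, a bimodule $X$ is \emph{$G$-gradable} if it has a decomposition $X=\bigoplus_{g\in G}X_g$ with $A_fX_gA_h\subset X_{fgh}$.

\begin{Prop}\label{unipotent}
Let $u\in\Aut_eA$ be a unipotent automorphism which fixes all modules. Then some positive power of $u$ is inner in each of the following cases.
\begin{enumerate}
\item $k$ has positive characteristic.
\item $A$ has a separating $G$-grading for which the bimodule $A_u$ is $G$-gradable.
\end{enumerate}
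\end{Prop}

\begin{proof}
(1) A unipotent linear map in positive characteristic has finite order.

(2) Fix a grading of $X=A_u$. For each $i$, choose a homogeneous element $x_i\in e_iXe_i$ outside $XJ$, and let $g_i$ be its degree. As an element of $A$, the sum $x=\sum_ix_i$ is a unit. So the formula $xa=\rho(a)x$ in the bimodule $X$ defines $\rho\in\Aut_eA$, which has the same class as $u$ in $\Out A$.

For $a\in e_iA_ge_j$ we have $x_ia=\rho(a)x_j$, so $\rho(a)$ is homogeneous of degree $g_igg_j^{-1}$. Thus $\rho$ permutes the finitely many non-zero spaces $e_iA_ge_j$, and some positive power $\rho'=\rho^m$ preserves each of them.

Let $0\ne f\in e_iA_ge_j$ lie in $J$. Since $\rho'$ fixes all modules, we have $e_iA/fA\simeq e_iA/\rho'(f)A$. Lifting this to projective covers, we find a unit $v$ of $e_iAe_i$ with $vf\in\rho'(f)A$. The component of $v$ in $e_iA_1e_i=ke_i$ is non-zero, because the other components lie in $J$. Since $\rho'(f)A$ is homogeneous, taking the component of degree $g$ gives
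\[f\in\rho'(f)\cdot e_jA_1e_j=k\rho'(f).\]
Therefore $A$ has a basis of eigenvectors of $\rho'$. The class of $u^m$ in the algebraic group $\Out A$ is then both unipotent and semisimple, so it is trivial.
\end{proof}

The gradability in (2) is automatic for the bimodules which we need.

\begin{Lem}\label{gradable bimodules}
If $A$ has a separating $G$-grading, then $\Om^n_{A^e}A$ and $(DA)^{\otimes_An}$ are $G$-gradable for each $n\ge1$.
\end{Lem}

\begin{proof}
Let $X$ be a graded bimodule. Since $J$ is homogeneous, $X$ has a minimal set of generators each of which lies in some $e_iX_ge_j$. Grade the corresponding summand $Ae_i\otimes_ke_jA$ of the projective cover by $\deg(a\otimes b)=(\deg a)g(\deg b)$. Then the cover preserves degrees, so $\Om_{A^e}X$ is graded. This gives the first assertion by induction. For the second, $(DA)_g=D(A_{g^{-1}})$ defines a grading of $DA$, and tensor products of graded bimodules are graded.
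\end{proof}

\subsection{The twist of a twisted periodic algebra}
Assume that all simple $A$-modules are periodic. By Theorem \ref{GSS} and the remarks in Section 2, we can choose $n$ and $\si$ such that
\begin{equation}\label{normalize}
\Om^n_{A^e}A\simeq A_\si,\quad n\mbox{ is even},\quad\si\in\Aut_eA,\quad H(\si)\mbox{ is connected}.
\end{equation}
The next observation says that the twist cannot rescale its own periodicity class. Its proof is a twisted form of the usual argument for graded commutativity, cf.\ \cite{SA}.

\begin{Prop}\label{degree zero}
Under \eqref{normalize}, grade $A$ by a cocharacter $\gamma$ of $T(\si)$. Then $\Om^nS\simeq S$ as graded modules for each graded simple module $S$.
\end{Prop}

\begin{proof}
For $h\in\Aut_eA$ we have an equality $S_h=S$. Hence $\Om^nS\simeq S$ by \eqref{Omega}, and $\Ext_A^n(S,S)$ is one dimensional. Twisting by $h$ acts on it by $\xi_h=\chi(h)\xi$ for a character $\chi$ of $\Aut_eA$. Computing $\Ext$ with the bar resolution shows that $\chi$ is algebraic. It also shows that $\chi\circ\gamma$ is trivial if and only if $\Ext^n_A(S,S)$ has internal degree zero, that is, $\Om^nS\simeq S$ as graded modules. Since $\si$ generates a dense subgroup of $H(\si)$, it suffices to prove $\chi(\si)=1$.

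Let $\eta\colon A\to A_\si[n]$ be the morphism in the derived category of bimodules given by \eqref{resolution}. Tensoring with a module $M$ gives $\eta_M\in\Ext_A^n(M,M_\si)$. For $\xi\in\Ext_A^n(M,M')$, bifunctoriality of the derived tensor product gives
\[\eta_{M'}\cdot\xi=\xi_\si\cdot\eta_M,\]
with no sign since $n$ is even. Taking $M=M'=S$ and $\xi=\eta_S$, we obtain $\eta_S^2=\chi(\si)\eta_S^2$. The class $\eta_S$ is represented by an exact sequence with projective middle terms, so it is invertible in the stable category. Thus $\eta_S^2\ne0$, and $\chi(\si)=1$.
\end{proof}

We can now prove our first main result.

\begin{Thm}\label{main}
Assume that every indecomposable non-projective $A$-module is periodic.
\begin{enumerate}
\item We have $\Om_{A^e}^nA\simeq A_u$ for some $n\ge1$ and some unipotent $u\in\Aut_eA$ which fixes all modules.
\item If $k$ has positive characteristic or $A$ has a separating grading, then $A$ is periodic.
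\end{enumerate}
\end{Thm}

\begin{proof}
The algebra $A$ is self-injective and its simple modules are periodic. By Theorem \ref{Dugas}, we may assume that it is representation-infinite.

(1) Choose $n$ and $\si$ as in \eqref{normalize}. By \eqref{Omega} and our assumption, every indecomposable non-projective module is fixed by a positive power of $\si$. Projective modules are fixed by $\si$. By Lemma \ref{fix}(1), each element of $H(\si)$ fixes all modules.

Grade $A$ by an arbitrary cocharacter of $T(\si)$. Every module is gradable by Lemma \ref{fix}(2). Let $S$ be a graded simple module. As an ungraded module it is periodic under both $\Om$ and $\nu$, and hence under $\tau\simeq\nu\Om^2$. By Theorem \ref{tube}, it is $\tau$-periodic as a graded module. By Proposition \ref{degree zero}, it is also $\Om$-periodic as a graded module. Therefore $S$ has a finite $\nu$-orbit in the category of graded modules, and so does its projective cover. Theorem \ref{zigzag} now shows that the grading is trivial.

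A torus is generated by the images of its cocharacters, so $T(\si)$ consists of inner automorphisms. Let $u\in U(\si)$ be the component of $\si$ in \eqref{Jordan}. Then $A_\si\simeq A_u$, and $u$ fixes all modules.

(2) By Lemma \ref{gradable bimodules} and Proposition \ref{unipotent}, some positive power $u^m$ is inner. Thus $\Om_{A^e}^{mn}A\simeq A_{u^m}\simeq A$.
\end{proof}

\subsection{The Nakayama automorphism}
For the Nakayama automorphism, the Frobenius form takes over the role of Proposition \ref{degree zero} and Theorem \ref{tube}.

\begin{Thm}\label{Nakayama}
Let $A$ be a self-injective algebra, and assume that $k$ has positive characteristic or $A$ has a separating grading. Then the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The Nakayama automorphism has finite order in $\Out A$.
\item Every $A$-module has a finite $\nu$-orbit.
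\end{enumerate}
\end{Thm}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(a) Choose a Nakayama automorphism $\mu$ which permutes the $e_i$, and $m\ge1$ such that $\si=\mu^m$ lies in $\Aut_eA$ and $H(\si)$ is connected. By Lemma \ref{fix}(1), each element of $H(\si)$ fixes all modules.

Let $\lambda\in DA$ be the image of $1$ under a bimodule isomorphism $A_\mu\simeq DA$. Then $\lambda(ab)=\lambda(b\mu(a))$ for all $a,b\in A$, and in particular $\lambda\circ\mu=\lambda$. Thus $\lambda$ is invariant under $H(\si)$.

Grade $A$ by a cocharacter of $T(\si)$. Then $\lambda$ has degree zero, so $a\mapsto\lambda a$ is an isomorphism $A\simeq DA=\nu A$ of graded right modules. Hence $\nu$ permutes the graded modules $e_1A,\ldots,e_rA$, and all indecomposable graded projective modules have finite $\nu$-orbits. Every module is gradable by Lemma \ref{fix}(2), so the grading is trivial by Theorem \ref{zigzag}.

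It follows that $T(\si)$ consists of inner automorphisms. Therefore $(DA)^{\otimes_Am}\simeq A_\si\simeq A_u$ for the component $u\in U(\si)$ of $\si$. We conclude by Lemma \ref{gradable bimodules} and Proposition \ref{unipotent}.
\end{proof}

\section{Applications to tame algebras and trivial extensions}

\subsection{Tame algebras}
We need only the following property of tame algebras.

\begin{Thm}[{\cite[Theorem D]{CB}}]\label{CB}
If $A$ is tame, then in each dimension all but finitely many isomorphism classes of indecomposable modules $M$ satisfy $\tau M\simeq M$.
\end{Thm}

\begin{Thm}\label{tame}
Let $A$ be a tame algebra whose simple modules are periodic, and assume that $k$ has positive characteristic or $A$ has a separating grading. Then the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $A$ is periodic.
\item Every indecomposable non-projective $A$-module is periodic.
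\item Every $A$-module has a finite $\nu$-orbit.
\item The Nakayama automorphism has finite order in $\Out A$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a)$\Leftrightarrow$(b) follows from \eqref{Omega} and Theorem \ref{main}, and (c)$\Leftrightarrow$(d) is Theorem \ref{Nakayama}.

(b)$\Leftrightarrow$(c) Choose $n=2m$ and $\si$ as in \eqref{normalize}. For an indecomposable non-projective module $M$, we have $\tau^mM\simeq\nu^m(M_\si)$, which has the same dimension as $M$. So $\tau^m$ permutes the indecomposable non-projective modules of a given dimension which are not fixed by $\tau$. They are finite in number by Theorem \ref{CB}. Thus every indecomposable non-projective module is $\tau$-periodic. By $\tau\simeq\nu\Om^2$, such a module is periodic if and only if its $\nu$-orbit is finite. Projective modules always have finite $\nu$-orbits, so the assertion follows.
\end{proof}

Following \cite{ES3}, an algebra is of \emph{generalized quaternion type} if it is symmetric, tame and representation-infinite, and its simple modules are periodic of period four. Since the Nakayama automorphism of a symmetric algebra is inner, we obtain the following.

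\begin{Cor}\label{symmetric}
Let $A$ be a tame symmetric algebra whose simple modules are periodic, for example an algebra of generalized quaternion type. If $k$ has positive characteristic or $A$ has a separating grading, then $A$ is periodic.
\end{Cor}

In characteristic zero and without a separating grading, the proof of Theorem \ref{tame} still shows that such an algebra satisfies (M). By Theorem \ref{main}(1), it is periodic up to a unipotent automorphism.

\subsection{Trivial extensions}
Let $B$ be a basic connected algebra of finite global dimension, and $T(B)=B\oplus DB$ its trivial extension. By \cite{CDIM}, $T(B)$ is periodic if and only if $B$ is fractionally Calabi-Yau, and $T(B)$ is twisted periodic if and only if $B$ is twisted fractionally Calabi-Yau.

\begin{Cor}\label{CY}
Assume that $k$ has positive characteristic or the quiver of $B$ is acyclic.
\begin{enumerate}
\item $B$ is fractionally Calabi-Yau if and only if every indecomposable non-projective $T(B)$-module is periodic.
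\item If $B$ is twisted fractionally Calabi-Yau and $T(B)$ is tame, then $B$ is fractionally Calabi-Yau.
\end{enumerate}
\end{Cor}

\begin{proof}
The algebra $T(B)$ is symmetric. If the quiver of $B$ is acyclic, then the $\Z$-grading with $B$ in degree $0$ and $DB$ in degree $1$ is separating. Thus (1) follows from Theorem \ref{main}, and (2) follows from Corollary \ref{symmetric}.
\end{proof}

We close with the two cases which our method does not reach.

\begin{Qs}\label{open}
\begin{enumerate}
\item In characteristic zero, can the unipotent automorphism $u$ in Theorem \ref{main}(1) fail to be inner? A negative answer would settle both parts of Problem \ref{problem} in every characteristic.
\item Does the periodicity conjecture hold for wild symmetric algebras?
\end{enumerate}
\end{Qs}

\end{document}
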